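\documentclass[a4paper, 12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Exm}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Cs}{C$^\ast$}
\newcommand{\IF}{\mathbb F}
\newcommand{\IK}{\mathbb K}
\newcommand{\IM}{\mathbb M}
\newcommand{\IN}{\mathbb N}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IR}{\mathbb R}
\newcommand{\IT}{\mathbb T}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fs}{\mathfrak s}
\newcommand{\acts}{\curvearrowright}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rT}{\mathrm T}
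\newcommand{\re}{\mathbf e}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Stat}{Stat}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}

\title[Actions with prescribed trace dynamics]{Group actions on finite simple \Cs-algebras with prescribed trace dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary~46L55, Secondary~46L35}
\keywords{Lifting problem, trace simplices, AF-algebras, Pimsner algebras.}

\begin{document}
\maketitle

\begin{abstract}
We study whether a group action on a Choquet simplex is induced by an action on a \Cs-algebra having that simplex as its trace space.
For Bauer simplices the answer is positive: every action of every countable group is induced by an action on a unital simple AF-algebra.
No amenability is assumed.
Using Suzuki's Pimsner algebras of trace-shrinking endomorphisms, we extend the realization, with classifiable algebras, to simplices of stationary measures.
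For general simplices the answer is negative: we give an action of $\IZ^2\rtimes\SL_2(\IZ)$ on a metrizable simplex which is not induced by an action on any unital \Cs-algebra, although it is induced by a twisted action on a classifiable one.
In particular, the map $\Aut(A)\to\Aut({\rm K}_0(A))$ does not split for some unital simple AF-algebra $A$ absorbing the universal UHF algebra.
\end{abstract}

\tableofcontents

\section{Introduction}
A unital classifiable \Cs-algebra is determined by its K-theory and its traces, and each automorphism of this invariant comes from an automorphism of the algebra \cite{GLN}, \cite{CGSTW}.
The \emph{lifting problem} asks whether a whole group of symmetries of the invariant can be lifted to a group action.
It goes back to Blackadar's question on finite order symmetries of the K$_0$-group of an AF-algebra (\cite{Bla}, 10.11.3).
For free groups one simply lifts the generators.
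For finite groups there are positive answers under assumptions on the group or on the algebra; see \cite{BKP}, \cite{Spi}, \cite{Kat} for Kirchberg algebras and \cite{BS} for UHF-absorbing algebras.

In the stably finite case the invariant has a dynamical part, namely the action on the trace simplex $\rT(A)$.
Its importance for non-amenable groups was shown in \cite{GGKNV}, where examples were obtained by lifting actions of free groups.
The recent progress concerns amenable actions: their construction on non-unital algebras \cite{Suz}, their construction for free groups on unital simple AF-algebras \cite{SuzAF}, and their classification \cite{Cla}.
An amenable action on a unital algebra is amenable on the trace simplex \cite{OS}.
Hence amenable actions cannot produce, for instance, the action of $\SL_3(\IZ)$ on the projective plane as an action on extreme traces.
To our knowledge, neither a general construction nor an obstruction was known for non-amenable trace dynamics.

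This article gives both.
We show that every action of a countable group $G$ on a compact metrizable space $X$ occurs as the action on the extreme traces of a unital simple AF-algebra (Theorem \ref{Thm:Bauer}).
In other words, all actions on metrizable Bauer simplices are realized.
We then realize, on unital classifiable algebras, the action of $G$ on the simplex of stationary measures of any random walk commuting with $G$ (Theorem \ref{Thm:stat}).
These simplices need not be Bauer.
Finally, we show that the lifting problem has a negative answer already on the level of traces.
Every countable group containing $\IZ^2\rtimes\SL_2(\IZ)$ has an action on a metrizable simplex which comes from no action on a unital \Cs-algebra, whether simple and nuclear or not (Theorem \ref{Thm:no} and Corollary \ref{Cor:AF}).
The obstruction does not involve K-theory, and it persists after tensoring with UHF algebras.

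Theorem \ref{Thm:stat} uses a construction of Suzuki \cite{Suz}.
He makes a $G$-\Cs-algebra simple by means of a family of $G$-equivariant $\ast$-endomorphisms without a common invariant ideal.
When the members of the family carry small tracial weights, traces survive, and they are described by a linear relation.
This does not apply to $C(X)$ as it stands, since there may be no equivariant maps to use.
For a boundary action, the identity is the only equivariant unital positive map on $C(X)$.
For Theorem \ref{Thm:Bauer}, we replace $X$ by spaces of \emph{films}.
A film is a long finite list of maps $G\to X$, most of which look like orbit maps near any given element of $G$.
On films there are equivariant random maps which overwrite a large ball by a piece of an arbitrary orbit.
They supply minimality, and they are applied so rarely that the traces are hardly affected.
Passing to a random short sublist then hides the seams from the traces.
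As the maps vary from step to step, we assemble them into an inductive limit, which resembles the gauge fixed point algebra in Section 6 of \cite{Suz}.
The resulting AF-algebras are in turn the coefficient algebras to which we apply Suzuki's Toeplitz--Pimsner construction.

Several ingredients have older models.
Small corners which force simplicity appear in Goodearl's algebras \cite{Goo}, and coordinate projections appear in Villadsen's \cite{Vil}.
We compute traces by an approximate intertwining, as in \cite{Tho}.
Cutting a Lipschitz function at a random level is a standard device of metric geometry.
The negative result uses the rigidity of projective representations found by Nicoara, Popa, and Sasyk \cite{NPS}.
The group and the $2$-cocycles are of the kind used by Ioana, Spaas, and Wiersma \cite{ISW} to disprove the local lifting property.
The new point there is that an action on a simplex can encode these cocycles.

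We do not characterize the liftable actions on non-Bauer simplices.
Our counterexample does lift after stabilization (Proposition \ref{Prop:twist}), and we leave open whether every action lifts to a stabilized classifiable algebra.

\subsection*{Notations}
\begin{itemize}
\item $\IN=\{1,2,\ldots\}$, $\IT=\IR/\IZ$, and $\re(t)=e^{2\pi i t}$. We write $\#F$ for the cardinality of a set $F$.
\item $\Prob(X)$ is the space of Borel probability measures on a compact metrizable space $X$. All such spaces are assumed non-empty.
\item A group acting on $X$ acts on functions by $(g\cdot f)(x)=f(g^{-1}x)$.
\item $\rT(A)$ is the space of tracial states on $A$. An action $\alpha\colon G\acts A$ acts on it by $g\tau=\tau\circ\alpha_g^{-1}$. We put $\|a\|_{2,\tau}=\tau(a^\ast a)^{1/2}$.
\item Actions on simplices are by affine homeomorphisms. An action $G\acts\Delta$ is \emph{induced by} $G\acts A$ if there is an equivariant affine homeomorphism $\Delta\to\rT(A)$.
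\item \emph{Classifiable} means separable, simple, nuclear, $\cZ$-stable, and satisfying the UCT.
\item $\cZ$, $\cQ$, $\cW$ denote the Jiang--Su algebra, the universal UHF algebra, and the Razak--Jacelon algebra.
\end{itemize}

\section{Preliminaries}

\subsection{Length functions and Bernoulli shifts}
Every countable group $G$ has a function $|\cdot|\colon G\to\IN\cup\{0\}$ which vanishes exactly at $e$, satisfies $|g^{-1}|=|g|$ and $|gh|\leq|g|+|h|$, and has finite balls
\[B(r):=\{g\in G:|g|\leq r\}.\]
We fix one.
For a set $\Sigma$, the group $G$ acts on $\Sigma^G$ by $(g\omega)(h)=\omega(g^{-1}h)$.
When $\Sigma$ is finite, $d\omega$ denotes the product of the uniform probability measures.
In this case $C(\Sigma^G)$ is the diagonal of $\IM_{\#\Sigma}^{\otimes G}$.
This inclusion is equivariant for the Bernoulli shift, and the unique tracial state restricts to $d\omega$.

\subsection{Pimsner algebras of trace-shrinking automorphisms}
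Let $B_0$ be a separable simple \Cs-algebra and let $(\rho_{0,n})_{n\in\IN}$ be automorphisms of $B_0$.
Let $(s_n)_{n\in\IN}$ be a free basis of $\IF_\infty$ and let $\sigma$ be the Bernoulli shift on $\cZ^{\otimes\IF_\infty}$.
Put
\[B:=B_0\otimes\cZ^{\otimes\IF_\infty},\qquad \rho_n:=\rho_{0,n}\otimes\sigma_{s_n}.\]
Let $\cT\supset B$ be the Toeplitz--Pimsner algebra of the correspondence $\ell^2(\IN)\otimes B$ with left action $\bigoplus_n\rho_n$.
Tracial weights are understood to be nonzero, densely defined, and lower semicontinuous.

\begin{Thm}[\cite{Suz}, Theorems 4.3, 5.1, 5.5, Remark 5.6 (1), Section 7]\label{Thm:Suz}
The algebra $\cT$ is simple.
Restriction is a bijection from the tracial weights on $\cT$ onto the tracial weights $\tau$ on $B$ which satisfy
\[\sum_{n\in\IN}\tau(\rho_n(b))\leq\tau(b)\]
for all positive $b$ in the Pedersen ideal.
Any group action on $B$ commuting with all $\rho_n$ extends to $\cT$.
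\end{Thm}
We also use that $\cT$ is KK-equivalent to $B$ \cite{Pim}, and that it is nuclear when $B$ is (\cite{BO}, Theorem 4.6.25).

\subsection{Projective representations}
Put $\Gamma:=\IZ^2\rtimes\SL_2(\IZ)$.
The pair $(\Gamma,\IZ^2)$ has relative property (T) (\cite{BHV}, Section 4.2).
That is, there are a finite set $F\subset\Gamma$ and $\epsilon_0>0$ with the following property.
If a unitary representation $\pi$ of $\Gamma$ has a unit vector $\xi$ with $\|\pi(g)\xi-\xi\|<\epsilon_0$ for $g\in F$, then it has a nonzero $\IZ^2$-invariant vector.
The next lemma is essentially from \cite{NPS}.

\begin{Lem}\label{Lem:proj}
Let $\pi$ be a projective unitary representation of $\Gamma$.
Assume that a unit vector $\xi$ satisfies $\|\p i(g)\xi-\xi\|\leq\epsilon_0/8$ for all $g\in F$.
Then the operators $\pi(a)$, $a\in\IZ^2$, have a common eigenvector.
\end{Lem}
\begin{proof}
Conjugation by $\pi$ is a genuine unitary representation on the Hilbert--Schmidt operators.
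Let $p$ be the projection onto the line of $\xi$.
Write $p=p_0+p_1$, where $p_0$ is $\IZ^2$-invariant and $p_1$ is orthogonal to all $\IZ^2$-invariant operators.
Since $\IZ^2$ is normal, both subspaces are $\Gamma$-invariant.
Hence, in the Hilbert--Schmidt norm,
\[\epsilon_0\|p_1\|_{\rm HS}\leq\max_{g\in F}\|\pi(g)p\pi(g)^\ast-p\|_{\rm HS}\leq\epsilon_0/4.\]
So $p_0$ is a self-adjoint operator with $\|p_0-p\|\leq1/4$.
Its spectral subspace for $(1/2,\infty)$ is one-dimensional and invariant under $\pi(\IZ^2)$.
\end{proof}

\section{Equivariant maps associated to an action $G\acts X$}\label{section:film}
In this section and the next, $G$ is a countable group acting by homeomorphisms on a compact metric space $(X,d)$.

A \emph{film of length $L$} is a map $\xi\colon G\to X^L$, written $h\mapsto(\xi_j(h))_{j=1}^L$.
We call the elements of $G$ \emph{sites}.
An index $j<L$ is a \emph{jump} of $\xi$ at $h$ if $\xi_j(h)\neq\xi_{j+1}(h)$.
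An index $j\leq L$ is a \emph{$\delta$-defect} of $\xi$ at $(h,s)\in G\times G$ if
\[d(\xi_j(hs),s^{-1}\xi_j(h))>\delta.\]
For example, the film $\xi_j(h)=h^{-1}x$ has neither jumps nor defects.
A film is \emph{$(r,\delta)$-admissible} if it satisfies the following conditions.
\begin{description}
\item[(A1)] At each $h\in G$ there is at most one jump.
\item[(A2)] For $h\in G$ and $s\in B(r)$, there are at most $|s|$ $\delta$-defects at $(h,s)$.
\end{description}
These bounds do not depend on $L$.
Hence any block of consecutive indices of an admissible film is again admissible.

A \emph{scale} is a tuple $\fs=(L,r,\delta,P,p)$.
Here $L,r\in\IN$, $\delta>0$, $P\subset X$ is a finite set, and $p=(p_a)_{a\in P}$ is a continuous partition of unity on $X$ satisfying the following condition.
\begin{description}
\item[(R)] If $s\in B(r)$, $p_a(x)>0$, $p_b(y)>0$, and $d(y,s^{-1}x)\leq\delta/2$, then $d(b,s^{-1}a)\leq\delta$.
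\end{description}
We regard $p(x)=(p_a(x))_{a\in P}$ as a probability vector.
The \emph{mesh} of $\fs$ is $\sup\{d(a,x):p_a(x)>0\}$.
By uniform continuity, for given $r$ and $\delta$, condition (R) holds as soon as the mesh is small enough.

Let $Y_\fs\subset(P^L)^G$ be the set of $(r,\delta)$-admissible films with values in $P^L$.
It is a closed $G$-invariant set.
For $x\in X$, choose $a_h\in P$, $h\in G$, independently with distributions $p(h^{-1}x)$, and put $\xi_j(h):=a_h$ for all $j$.
This random film has no jumps.
By (R), almost surely it has no $\delta$-defects at any $(h,s)$ with $s\in B(r)$.
Its distribution $\nu_x$ is thus a probability measure on $Y_\fs$.
The map $x\mapsto\nu_x$ is continuous and equivariant.
We define unital positive maps
\begin{align*}
\Phi_\fs&\colon C(Y_\fs)\to C(X),& \Phi_\fs(f)(x)&:=\int f\,d\nu_x,\\
\Theta_\fs&\colon C(X)\to C(Y_\fs),& \Theta_\fs(\varphi)(\xi)&:=\frac1L\sum_{j=1}^L\varphi(\xi_j(e)).
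\end{align*}
The map $\Phi_\fs$ is equivariant, and the range of $\Theta_\fs$ consists of locally constant functions.
We have $\Phi_\fs\Theta_\fs(\varphi)=\sum_a\varphi(a)p_a$.
This tends uniformly to $\varphi$ as the mesh tends to $0$.

We first show how to insert pieces of orbits into a film.

\begin{Lem}\label{Lem:patch}
Let $\zeta$ be an $(r,\delta)$-admissible film of length $L$.
Let $w\in\IN$ and put $R:=w+L$.
Let $C\subset G$ and $(x_c)_{c\in C}\subset X$ satisfy the following conditions.
\begin{enumerate}[\upshape(1)]
\item $|c^{-1}c'|>2R+r$ for distinct $c,c'\in C$.
\item For $h\in C\cdot B(R+r)$ and $s\in B(r)$, the film $\zeta$ has no jump at $h$ and no $\delta$-defect at $(h,s)$.
\end{enumerate}
Define a film $\zeta'$ by
\[\zeta'_j(h):=\begin{cases}h^{-1}c\,x_c&\text{if }c\in C\text{ and }j\leq R-|c^{-1}h|,\\ \zeta_j(h)&\text{if there is no such }c.\end{cases}\]
Then $\zeta'$ is $(r,\delta)$-admissible, and $\zeta'_j(h)=h^{-1}c\,x_c$ for all $j$, $c\in C$, and $h\in cB(w)$.
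\end{Lem}
\begin{proof}
By (1), the film $\zeta'$ is well defined.
The last assertion holds because $R-w=L$.
At a site where $\zeta$ is changed, $\zeta$ has no jump, and the changed indices form an initial segment.
This gives (A1).

Let $h\in G$ and $s\in B(r)$.
If $\zeta$ is changed neither at $h$ nor at $hs$, then (A2) is inherited.
Otherwise one of these sites lies in $cB(R)$ for some $c\in C$.
Then both lie in $cB(R+r)$, and by (1) neither lies in $c'B(R)$ for $c'\neq c$.
The integers $t:=R-|c^{-1}h|$ and $t':=R-|c^{-1}hs|$ differ by at most $|s|$.
For $j\leq\min\{t,t'\}$ we have $\zeta'_j(hs)=s^{-1}\zeta'_j(h)$.
For $j>\max\{t,t'\}$ both values are unchanged, and $j$ is not a $\delta$-defect by (2).
So there are at most $|s|$ $\delta$-defects at $(h,s)$.
\end{proof}

The next proposition provides our families of equivariant maps.
Assertion (2) will control the traces, and assertion (3), like Suzuki's minimality condition, will give simplicity.

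\begin{Prop}\label{Prop:step}
Let $\fs=(L,r,\delta,P,p)$ be a scale and let $0<\epsilon<1$.
Let $\cF$ be a finite set of locally constant functions on $Y_\fs$ of norm at most $1$.
Then there are $L',r',\delta'$ with the following property.
For every scale $\fs'=(L',r',\delta',P',p')$, there are a finite set $\Sigma$ and continuous equivariant maps
\[\psi_1,\ldots,\psi_N\colon Y_{\fs'}\times\Sigma^G\to Y_\fs\]
such that the operator $K\colon C(Y_\fs)\to C(Y_{\fs'})$ given by
\[K(f)(\xi):=\frac1N\sum_{i=1}^N\int f(\psi_i(\xi,\omega))\,d\omega\]
satisfies the following conditions.
\begin{enumerate}[\upshape(1)]
\item $K$ sends locally constant functions to locally constant functions.
\item $\|K(f)-\Theta_{\fs'}\Phi_\fs(f)\|\leq6\epsilon$ for $f\in\cF$.
\item If $f\in\cF$ is positive and $\Phi_\fs(f)(a)>0$ for some $a\in P$, then $K(f)(\xi)>0$ for every $\xi\in Y_{\fs'}$.
\end{enumerate}
\end{Prop}
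\begin{proof}
Choose $w\in\IN$ such that each $f\in\cF$ depends only on the restriction of a film to $B(w)$.
Put $R:=w+L$ and $r':=\max\{r,w\}$.
Choose $0<\delta'\leq\delta/2$ such that
\begin{equation}\label{eq:delta}
d(x,y)\leq\delta'\quad\Longrightarrow\quad\|p(x)-p(y)\|_1\leq\epsilon/\#B(w).
\end{equation}
Put
\[N_0:=\#B(R+r)\cdot\Big(1+\sum_{s\in B(r')}|s|\Big).\]
Choose an integer $N>N_0/\epsilon$ and set $L':=NL$.

Now let $\fs'$ be given.
Take a finite set $\Sigma_1\supsetneq P$ so large that
\begin{equation}\label{eq:rare}
\#B(w+R)\cdot\#P/\#\Sigma_1\leq\epsilon.
\end{equation}
Let $V:=P'\cup B(R)\cdot P$, a finite subset of $X$.
For each $v\in V$ choose a rational probability vector $\bar p(v)$ on $P$ which has the same support as $p(v)$ and satisfies
\begin{equation}\label{eq:round}
\|\bar p(v)-p(v)\|_1\leq\epsilon/\#B(w).
\end{equation}
Taking a common denominator, we find a finite set $\Sigma_2$ and a map $q\colon V\times\Sigma_2\to P$ such that $q(v,\cdot)$ sends the uniform measure to $\bar p(v)$ for each $v$.
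Put $\Sigma:=\Sigma_1\times\Sigma_2$.

For $\xi\in Y_{\fs'}$ and $\omega=(\omega_1,\omega_2)\in\Sigma^G$, we define $\psi_i(\xi,\omega)$ in three steps.
First we take the $i$th block $\zeta$ of $\xi$, that is,
\[\zeta_j(h):=\xi_{(i-1)L+j}(h),\qquad 1\leq j\leq L.\]
It is $(r,\delta/2)$-admissible.

Next we insert orbits.
Call a site $c$ \emph{marked} if $\omega_1(c)\in P$.
Let $C$ be the set of marked sites $c$ with the following two properties:
no other site of $cB(2R+r)$ is marked; and for $h\in cB(R+r)$, $s\in B(r)$, the film $\zeta$ has no jump at $h$ and no $\delta/2$-defect at $(h,s)$.
Lemma \ref{Lem:patch}, with $x_c:=\omega_1(c)$, gives an $(r,\delta/2)$-admissible film $\zeta'$ with values in $V^L$.

Finally we round:
\[\psi_i(\xi,\omega)_j(h):=q(\zeta'_j(h),\omega_2(h)).\]
The same symbol $\omega_2(h)$ is used for all $j$, so no new jumps appear.
By (R), each $\delta$-defect of the rounded film at $(h,s)$, $s\in B(r)$, is a $\delta/2$-defect of $\zeta'$.
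Hence $\psi_i(\xi,\omega)\in Y_\fs$.

All three steps commute with translations.
The value at $h$ depends only on the restriction of $(\xi,\omega)$ to a ball of fixed radius around $h$.
Thus $\psi_i$ is continuous and equivariant, and (1) holds.

Fix $\xi\in Y_{\fs'}$.
Call a block of $\xi$ \emph{good} if, for all $h\in B(R+r)$ and $s\in B(r')$, it has no jump at $h$ and no $\delta'$-defect at $(h,s)$.
By (A1) and (A2), at most $N_0<\epsilon N$ blocks fail to be good.

To prove (2), let $f\in\cF$, let the $i$th block $\zeta$ be good, and put $x:=\zeta_1(e)$.
For $h\in B(w)$, the value $\zeta_j(h)$ is independent of $j$ and lies within distance $\delta'$ of $h^{-1}x$.
By \eqref{eq:rare}, with probability at least $1-\epsilon$ no site of $B(w+R)$ is marked.
For such $\omega_1$ we have $\zeta'=\zeta$ on $B(w)$.
Then on $B(w)$ the film $\psi_i(\xi,\omega)$ is constant in $j$.
As functions of $\omega_2$, its values there are independent with distributions $\bar p(\zeta_1(h))$.
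By \eqref{eq:delta} and \eqref{eq:round}, their joint distribution is within $2\epsilon$ of $\bigotimes_{h\in B(w)}p(h^{-1}x)$ in the $\ell^1$-norm.
The remaining $\omega_1$ cause an error of at most $2\epsilon$.
Therefore
\[\Big|\int f(\psi_i(\xi,\omega))\,d\omega-\frac1L\sum_{j=1}^L\Phi_\fs(f)(\zeta_j(e))\Big|\leq4\epsilon.\]
For any other block the left hand side is at most $2$.
Averaging over $i$ gives (2).

To prove (3), take a good block $\zeta$, say the $i$th.
With positive probability, $\omega_1(e)=a$ and no other site of $B(2R+r)$ is marked.
For such $\omega_1$ we have $e\in C$, and hence $\zeta'_j(h)=h^{-1}a$ for all $j$ and all $h\in B(w)$.
Since $\bar p(h^{-1}a)$ and $p(h^{-1}a)$ have the same support, the inequality $\Phi_\fs(f)(a)>0$ implies
\[\int f(\psi_i(\xi,(\omega_1,\omega_2)))\,d\omega_2>0.\]
As $f$ is positive, we obtain $K(f)(\xi)>0$.
\end{proof}

\section{Classification of tracial states and simplicity}
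We now iterate Proposition \ref{Prop:step}.
Fix a dense sequence $(\varphi_k)_{k\in\IN}$ in the unit ball of $C(X)$.
We choose scales $\fs_n$, finite sets $\cF_n$ of locally constant functions of norm at most $1$ on $Y_n:=Y_{\fs_n}$, and maps
\[\psi_{n,i}\colon Y_{n+1}\times\Sigma_n^G\to Y_n,\qquad 1\leq i\leq N_n,\]
obtained by applying the proposition to $(\fs_n,\cF_n)$ with $\epsilon=2^{-n}$.
Write $P_n$, $\Phi_n$, $\Theta_n$, $K_n$ for the associated objects.
Put $K_{n,m}:=K_{n-1}\cdots K_m$ for $n>m$, and $K_{m,m}:=\id$.
We arrange the following conditions, with $\cF_0:=\emptyset$.
\begin{enumerate}[(a)]
\item The mesh of $\fs_n$ is at most $1/n$, and $\|\Phi_n\Theta_n(\varphi)-\varphi\|\leq2^{-n}$ for $\varphi\in\{\varphi_1,\ldots,\varphi_n\}\cup\Phi_{n-1}(\cF_{n-1})$.
\item $\cF_n$ contains $K_{n-1}(\cF_{n-1})$ and $\Theta_n(\varphi_1),\ldots,\Theta_n(\varphi_n)$.
\item For each $m$ and each clopen set $U\subset Y_m$, we have $K_{n,m}(1_U)\in\cF_n$ for all large $n$.
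\end{enumerate}
To do so, start with any scale satisfying (a).
Given $\fs_n$ and $\cF_n$, the proposition specifies the first three entries of $\fs_{n+1}$.
We choose the last two with a mesh small enough for (R) and (a).
The proposition then gives the maps $\psi_{n,i}$.
Finally we choose $\cF_{n+1}$ to satisfy (b) and to contain $K_{n+1,m}(1_U)$ for $m\leq n+1$ and the first $n+1$ sets $U$ in a fixed enumeration of the clopen subsets of $Y_m$.

\begin{Lem}\label{Lem:limit}
For each $m$ and each $f\in C(Y_m)$, the limit
\[\widehat f:=\lim_{n\to\infty}\Phi_nK_{n,m}(f)\in C(X)\]
exists in norm, and
\begin{equation}\label{eq:limit}
\lim_{n\to\infty}\|K_{n,m}(f)-\Theta_n(\widehat f)\|=0.
\end{equation}
The map $f\mapsto\widehat f$ is unital, positive, and equivariant, and it satisfies $\widehat{K_m(f)}=\widehat f$.
The union over $m$ of the ranges of these maps is dense in $C(X)$.
\end{Lem}
\begin{proof}
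First let $f\in\cF_m$.
Put $f_n:=K_{n,m}(f)\in\cF_n$ and $\chi_n:=\Phi_n(f_n)$.
Proposition \ref{Prop:step} (2) gives $\|f_{n+1}-\Theta_{n+1}(\chi_n)\|\leq6\cdot2^{-n}$.
Applying $\Phi_{n+1}$ and using (a), we obtain $\|\chi_{n+1}-\chi_n\|\leq7\cdot2^{-n}$.
Hence $\widehat f$ exists, \eqref{eq:limit} holds, and
\begin{equation}\label{eq:close}
\|\widehat f-\Phi_m(f)\|\leq14\cdot2^{-m}.
\end{equation}
By (c), the first two assertions follow for indicator functions of clopen sets.
These span a dense subspace of $C(Y_m)$, and all maps involved are contractive.
So both assertions hold for all $f$.

The maps $\Phi_n$ and $K_n$ are unital, positive, and equivariant.
Hence so is $f\mapsto\widehat f$, and the relation $\widehat{K_m(f)}=\widehat f$ is clear.
For $k\leq m$, conditions (a), (b) and \eqref{eq:close} give $\|\widehat{\Theta_m(\varphi_k)}-\varphi_k\|\leq15\cdot2^{-m}$.
This proves the density.
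\end{proof}

We next define the \Cs-algebra.
Put $V_n:=\IM_{\#\Sigma_n}^{\otimes G}\otimes\IM_{N_n}$, with the Bernoulli shift on the first factor and the trivial action on the second.
The maps $\psi_{n,i}$ define a unital equivariant $\ast$-homomorphism
\[\theta_n\colon C(Y_n)\to C(Y_{n+1})\otimes V_n,\qquad
\theta_n(f):={\rm diag}(f\circ\psi_{n,1},\ldots,f\circ\psi_{n,N_n}).\]
It satisfies $(\id\otimes\tr)\circ\theta_n=K_n$, where $\tr$ denotes the unique tracial state.
Put
\[W_n:=V_{n-1}\otimes\cdots\otimes V_1,\qquad A_n:=C(Y_n)\otimes W_n,\]
with $W_1$ the scalars, and let
\[A_\infty:=\varinjlim(A_n,\theta_n\otimes\id_{W_n}).\]
Since each $Y_n$ is totally disconnected, $A_\infty$ is a unital AF-algebra.
It carries the inductive limit action of $G$.

\begin{Prop}\label{Prop:trace}
There is an equivariant affine homeomorphism $\Prob(X)\to\rT(A_\infty)$, $\mu\mapsto\tau_\mu$, determined by
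\[\tau_\mu(f\otimes b)=\mu(\widehat f)\tr(b)\qquad\text{for }f\in C(Y_m),\ b\in W_m.\]
\end{Prop}
\begin{proof}
Each $W_n$ has a unique tracial state.
Hence the tracial states on $A_\infty$ correspond to the sequences $\mu_n\in\Prob(Y_n)$ with $\mu_n=\mu_{n+1}\circ K_n$.
By Lemma \ref{Lem:limit}, the stated formula defines a continuous affine equivariant injection.

Let $(\mu_n)$ be any such sequence, and let $\mu$ be a cluster point of the measures $\mu_n\circ\Theta_n\in\Prob(X)$.
For $f\in C(Y_m)$, equation \eqref{eq:limit} gives
\[\mu_m(f)=\lim_{n\to\infty}\mu_n(K_{n,m}(f))=\lim_{n\to\infty}\mu_n(\Theta_n(\widehat f))=\mu(\widehat f).\]
So the map is surjective.
By compactness, it is a homeomorphism.
\end{proof}

\begin{Lem}\label{Lem:full}
Let $U\subset Y_m$ be a clopen set.
Then $\widehat{1_U}$ is either zero or strictly positive on $X$.
\end{Lem}
\begin{proof}
Assume that $\widehat{1_U}>\gamma>0$ on a non-empty open set $O\subset X$.
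Choose $n$ so large that $f:=K_{n,m}(1_U)$ lies in $\cF_n$, that $\|\Phi_n(f)-\widehat{1_U}\|<\gamma$, and that $P_n$ meets $O$.
The last requirement can be met because the meshes tend to $0$.
By Proposition \ref{Prop:step} (3), the continuous function $K_n(f)$ is strictly positive.
Hence it is bounded below by a positive constant, and so is $\widehat{K_n(f)}=\widehat{1_U}$.
\end{proof}

\begin{Thm}\label{Thm:Bauer}
Let $G$ be a countable group acting on a compact metrizable space $X$.
Then the action $G\acts\Prob(X)$ is induced by an action of $G$ on an infinite-dimensional unital simple AF-algebra.
\end{Thm}
\begin{proof}
Put
\[J:=\{a\in A_\infty:\tau(a^\ast a)=0\text{ for all }\tau\in\rT(A_\infty)\}.\]
This is a proper $G$-invariant ideal.
The quotient $A:=A_\infty/J$ is a unital AF-algebra with $\rT(A)=\rT(A_\infty)$.
It contains a unital copy of the UHF algebra $\bigotimes_nV_n$, so it is infinite-dimensional.
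By Proposition \ref{Prop:trace}, it remains to show that $A$ is simple.

Let $I\supsetneq J$ be an ideal of $A_\infty$.
For some $m$, the preimages of $I$ and $J$ in $A_m$ differ.
Since $W_m$ is simple, there is a clopen set $U\subset Y_m$ such that the image of $1_U\otimes1$ lies in $I\setminus J$.
Then $\widehat{1_U}\neq0$.
By Lemma \ref{Lem:full} and Proposition \ref{Prop:trace}, no tracial state on $A_\infty$ vanishes on $I$.
Every nonzero unital AF-algebra has a tracial state, and therefore $I=A_\infty$.
\end{proof}

\section{Stationary analogue via Pimsner algebras}
Let $\Lambda$ be a countable group acting on $X$, and let $m$ be a probability measure on $\Lambda$.
The \emph{stationary measures} form the simplex
\[\Stat_m(X):=\Big\{\mu\in\Prob(X):\sum_{\lambda\in\Lambda}m(\lambda)\,\lambda\mu=\mu\Big\}.\]
Any action on $X$ commuting with $\Lambda$ preserves it.
We realize these simplices by turning the weights $m(\lambda)$ into trace-shrinking constants.

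\begin{Thm}\label{Thm:stat}
Let $G$ and $\Lambda$ be countable groups with commuting actions on a compact metrizable space $X$.
Let $m$ be a probability measure on $\Lambda$.
Then the action $G\acts\Stat_m(X)$ is induced by an action of $G$ on a unital classifiable \Cs-algebra.
\end{Thm}
\begin{proof}
Apply Theorem \ref{Thm:Bauer} to $G\times\Lambda\acts X$.
We obtain a unital simple AF-algebra $D$ with commuting actions $\alpha$ of $G$ and $\kappa$ of $\Lambda$, and an equivariant identification $\Prob(X)=\rT(D)$, $\mu\mapsto\tau_\mu$.

Write $m=\sum_{n\in\IN}c_n\delta_{\lambda_n}$ with all $c_n>0$, allowing repetitions among the $\lambda_n$.
Let $C$ be the stable simple AF-algebra whose ordered K$_0$-group is the field $\IQ(c_1,c_2,\ldots)\subset\IR$ \cite{EHS}.
Let $e_0\in C$ be a projection of class $1$.
The algebra $C$ has a unique tracial weight $\tr$ with $\tr(e_0)=1$.
By Elliott's theorem \cite{Ell}, there are automorphisms $\eta_n$ of $C$ with $\tr\circ\eta_n=c_n\tr$.

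We apply Theorem \ref{Thm:Suz} to
\[B_0:=D\otimes C,\qquad\rho_{0,n}:=\kappa_{\lambda_n}^{-1}\otimes\eta_n.\]
Up to positive scalars, the tracial weights on $B$ are
\[\widetilde\tau_\mu:=\tau_\mu\otimes\tr\otimes\tau_\cZ,\qquad\mu\in\Prob(X),\]
where $\tau_\cZ$ is the unique tracial state on $\cZ^{\otimes\IF_\infty}$.
They satisfy $\widetilde\tau_\mu\circ\rho_n=c_n\widetilde\tau_{\lambda_n\mu}$.
Hence $\widetilde\tau_\mu$ extends to $\cT$ if and only if $\sum_nc_n\lambda_n\mu\leq\mu$.
Both sides are probability measures, so this is equivalent to $\mu\in\Stat_m(X)$.
The extension is unique.

The action $\alpha\otimes\id\otimes\id$ on $B$ commutes with all $\rho_n$, so it extends to $\cT$.
It fixes the projection $p:=1\otimes e_0\otimes1$.
Since $\cT$ is simple, the tracial states on $p\cT p$ correspond to the tracial weights on $\cT$ taking the value $1$ at $p$.
Thus restriction to $D\otimes e_0\otimes1$ is a continuous affine equivariant bijection $\rT(p\cT p)\to\Stat_m(X)$.
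By compactness, it is a homeomorphism.
The algebra $p\cT p$ is unital, separable, simple, nuclear, and KK-equivalent to an AF-algebra.
Hence $p\cT p\otimes\cZ$, with the trivial action on $\cZ$, gives the desired action.
\end{proof}

\begin{Exm}\label{Exm:Z}
Take $\Lambda=\IZ$ and $m=\delta_1$.
The theorem then realizes the action of any countable group commuting with a homeomorphism on the invariant measures of that homeomorphism.
For instance, for any action $G\acts X$ with $\#X\geq2$, it realizes the diagonal action of $G$ on the shift-invariant measures on $X^\IZ$.
These measures form the Poulsen simplex.
\end{Exm}

\section{An action which does not lift}\label{section:no}
In Example \ref{Exm:Z}, the group and the homeomorphism generate an action of $G\times\IZ$.
We now show that the conclusion can fail when this product is replaced by a central extension.

For $a\in\IZ^2$ and $y$ in $\IZ^2$ or $\IT^2$, put $[a,y]:=a_1y_2-a_2y_1$.
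This pairing is $\SL_2(\IZ)$-invariant.
We write the elements of $\Gamma=\IZ^2\rtimes\SL_2(\IZ)$ as $(a,\gamma)$.
Let $\widetilde\Gamma$ be the central extension of $\Gamma$ by $\IZ$ with the product
\[(a,\gamma,k)(b,\gamma',l):=(a+\gamma b,\ \gamma\gamma',\ k+l+[a,\gamma b]).\]
A direct calculation shows that the formula
\[(a,\gamma,k)(y,z,t):=(\gamma y+ta,\ z+[a,\gamma y]+kt,\ t)\]
defines an action of $\widetilde\Gamma$ on $\IT^2\times\IT\times[0,1]$.
Put $\IT_n:=n^{-1}\IZ/\IZ$ and
\[X_\infty:=\IT^2\times\IT\times\{0\},\qquad X_n:=\IT_n^2\times\IT_n\times\{1/n\}.\]
These sets are $\widetilde\Gamma$-invariant, and their union
\[X_\Gamma:=X_\infty\cup\bigcup_{n\geq3}X_n\]
is compact.
The central subgroup $\IZ$ acts trivially on $X_\infty$.
On $X_n$ it rotates the coordinate $z$ transitively.

Let $\Delta_\Gamma$ be the metrizable Choquet simplex of $\IZ$-invariant probability measures on $X_\Gamma$.
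The quotient $\Gamma=\widetilde\Gamma/\IZ$ acts on it.
Let $\mu_\infty$ be the Haar measure on $X_\infty$, and let $\mu_n$ be the uniform measure on $X_n$.
These are $\Gamma$-fixed points of $\Delta_\Gamma$, and $\mu_n\to\mu_\infty$.

\begin{Thm}\label{Thm:no}
Let $\alpha$ be an action of $\Gamma$ on a \Cs-algebra $A$.
Then there is no equivariant affine homeomorphism from $\Delta_\Gamma$ onto a face of $\rT(A)$.
\end{Thm}
\begin{proof}
Assume that $\iota$ is such a map.
We extend it linearly to the $\IZ$-invariant complex measures on $X_\Gamma$.
For $3\leq n\leq\infty$, put $\tau_n:=\iota(\mu_n)$, and let $\cM_n$ be the von Neumann algebra generated by the GNS representation of $\tau_n$.
We omit this representation from the notation.
Since $\tau_n$ is invariant, $\alpha$ extends to $\cM_n$.

We first identify the center of $\cM_n$.
By the Radon--Nikodym theorem, its positive contractions correspond affinely to the positive tracial functionals on $A$ dominated by $\tau_n$.
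Because $\iota(\Delta_\Gamma)$ is a face, these functionals are exactly the $\iota(f\mu_n)$, where $f\in L^\infty(\mu_n)$ is $\IZ$-invariant and $0\leq f\leq1$.
We thus obtain a unital order isomorphism, hence a $\ast$-isomorphism, from $L^\infty(\mu_n)^\IZ$ onto the center of $\cM_n$.
We treat it as an identification.
It is characterized by
\begin{equation}\label{eq:center}
\tau_n(fb)=\iota(f\mu_n)(b)\qquad\text{for }f\in L^\infty(\mu_n)^\IZ,\ b\in A.
\end{equation}
This formula shows that it is $\Gamma$-equivariant.

For $g=(a,\gamma)\in\Gamma$, define a continuous $\IZ$-invariant function on $X_\Gamma$ by
\[\theta_g(y,z,t):=\re([a,y]).\]
It gives a central unitary in each $\cM_n$.
The function $v(y,z,0):=\re(z)$ on $X_\infty$ gives a central unitary in $\cM_\infty$.
On $X_\infty$ we have $g^{-1}(y,z,0)=(\gamma^{-1}y,z-[a,y],0)$, and hence
\begin{equation}\label{eq:v}
\theta_g\alpha_g(v)=v\quad\text{in }\cM_\infty.
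\end{equation}

For finite $n$, the center of $\cM_n$ is $\ell^\infty(\IT_n^2)$, and $g=(a,\gamma)$ acts on $\IT_n^2$ by $y\mapsto\gamma y+a/n$.
For $g'=(b,\gamma')$ we therefore have
\[\alpha_g(\theta_{g'})(y)=\re([\gamma b,y-a/n]),\qquad
\theta_g\alpha_g(\theta_{g'})=\re([a,\gamma b]/n)\,\theta_{gg'}.\]
So the formula $\pi_n(g)x:=\theta_g\alpha_g(x)$, $x\in\cM_n$, defines a projective unitary representation of $\Gamma$ on $L^2(\cM_n,\tau_n)$.
For the standard basis $e_1,e_2$ of $\IZ^2$ we obtain
\[\pi_n(e_1)\pi_n(e_2)=\re(2/n)\,\pi_n(e_2)\pi_n(e_1).\]
As $n\geq3$, these two unitaries have no common eigenvector.

We now transfer \eqref{eq:v} to a finite $n$.
Take $F$ and $\epsilon_0$ as in Lemma \ref{Lem:proj}, and let $0<\epsilon<\min\{1/2,\epsilon_0/64\}$.
By Kaplansky's density theorem, there are contractions $u\in A$ and $b_g\in A$, $g\in F$, with
\[\|u-v\|_{2,\tau_\infty}<\epsilon,\qquad\|b_g-\theta_g\|_{2,\tau_\infty}<\epsilon.\]
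By \eqref{eq:v}, the inequalities
\begin{equation}\label{eq:three}
\|u\|_{2,\tau_n}>\tfrac12,\qquad\|b_g\alpha_g(u)-u\|_{2,\tau_n}<3\epsilon,\qquad\|b_g-\theta_g\|_{2,\tau_n}<\epsilon
\end{equation}
hold for $n=\infty$ and all $g\in F$.
The first two involve only elements of $A$.
They hold for all large $n$, since $\tau_n\to\tau_\infty$.
For the third, equation \eqref{eq:center} gives
\[\|b_g-\theta_g\|_{2,\tau_n}^2=\tau_n(b_g^\ast b_g)+1-2\,{\rm Re}\,\iota(\overline{\theta_g}\mu_n)(b_g).\]
The function $\overline{\theta_g}$ is a linear combination of strictly positive continuous $\IZ$-invariant functions $f$.
For each such $f$, we have $\mu_n(f)\to\mu_\infty(f)$, and the normalized measures $f\mu_n/\mu_n(f)$ converge to $f\mu_\infty/\mu_\infty(f)$ in $\Delta_\Gamma$.
By the continuity of $\iota$, the third inequality also holds for all large $n$.

Fix a finite $n$ satisfying \eqref{eq:three}.
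Then $\|\theta_g\alpha_g(u)-u\|_{2,\tau_n}<4\epsilon$ for $g\in F$.
Hence the unit vector $\xi:=u/\|u\|_{2,\tau_n}$ satisfies
\[\|\pi_n(g)\xi-\xi\|<8\epsilon<\epsilon_0/8\qquad\text{for }g\in F.\]
By Lemma \ref{Lem:proj}, the operators $\pi_n(e_1)$ and $\pi_n(e_2)$ have a common eigenvector.
This is a contradiction.
\end{proof}

Theorem \ref{Thm:Bauer} shows that the obstruction disappears once a unitary $2$-cocycle is allowed.

\begin{Prop}\label{Prop:twist}
The action $\Gamma\acts\Delta_\Gamma$ is induced by a twisted action on a unital classifiable \Cs-algebra $A$.
Consequently, the corresponding action on the cone of tracial weights comes from a genuine action on $A\otimes\IK$.
\end{Prop}
\begin{proof}
Let $D$ be given by Theorem \ref{Thm:Bauer} for $\widetilde\Gamma\acts X_\Gamma$.
Put $D':=D\otimes\IM_2^{\otimes\widetilde\Gamma}\otimes\cQ$.
Let $\beta$ be the diagonal action on $D'$, with the Bernoulli shift on the second factor and the trivial action on the third.
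Let $\zeta$ generate the central subgroup $\IZ$.
Put $A:=D'\rtimes_{\beta_\zeta}\IZ$, with implementing unitary $u$.

For $h\in\widetilde\Gamma$, let $v_h$ be the unitary ${\rm diag}(1,-1)$ at the site $h$.
These unitaries are asymptotically central as $h\to\infty$, and $\|\beta_\zeta^k(v_h)-v_h\|=2$ for $k\neq0$.
So all nonzero powers of $\beta_\zeta$ are outer, and $A$ is simple by \cite{Kis}.
It is also nuclear and $\cQ$-stable, and it satisfies the UCT.

Let $\tau\in\rT(A)$ and $k\neq0$.
Let $b\in D'$ involve only finitely many sites of the second factor.
Choose $h_1,\ldots,h_N$ such that the $2N$ sites $h_i,\zeta^kh_i$ are distinct and not involved in $b$.
Conjugation by $v_{h_i}$ gives $\tau(bu^k)=\tau(b\,v_{h_i}v_{\zeta^kh_i}u^k)$.
The unitaries $v_{h_i}v_{\zeta^kh_i}$ are orthonormal with respect to $\tau$.
Averaging over $i$ yields $|\tau(bu^k)|\leq\|b\|/\sqrt N$, and so $\tau(bu^k)=0$.
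Hence $\rT(A)$ is the simplex of $\zeta$-invariant tracial states on $D'$, which is $\Delta_\Gamma$.

Since $\zeta$ is central, $\beta$ extends to an action of $\widetilde\Gamma$ on $A$ which fixes $u$ and sends $\zeta$ to $\Ad u$.
The automorphisms $\alpha_{(a,\gamma)}:=\beta_{(a,\gamma,0)}$ and the unitaries $u^{[a,\gamma b]}$ form the desired twisted action.
The last assertion follows from the stabilization trick (\cite{PR}, Theorem 3.4).
\end{proof}

\section{Examples and applications}
We begin with the lifting problem for the K$_0$-group.
Recall that actions of finite groups on the ordered K$_0$-group of a $\cQ$-stable unital simple AF-algebra do lift \cite{BS}.

\begin{Cor}\label{Cor:AF}
Let $G$ be a countable group containing $\IZ^2\rtimes\SL_2(\IZ)$, for example $\SL_n(\IZ)$ with $n\geq3$.
\begin{enumerate}[\upshape(1)]
\item There is an action of $G$ on a metrizable Choquet simplex which is not induced by an action on any unital \Cs-algebra.
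\item There are a unital simple AF-algebra $A\cong A\otimes\cQ$ and an action of $G$ on $({\rm K}_0(A),{\rm K}_0(A)_+,[1])$ which does not lift to $A$.
In particular, the surjection from $\Aut(A)$ onto the automorphism group of this invariant has no homomorphic section.
\end{enumerate}
\end{Cor}
\begin{proof}
(1): Let $\Delta$ be the set of families $(\nu_c)_{c\in G/\Gamma}$ of positive $\IZ$-invariant measures on $X_\Gamma$ with total mass at most $1$, equipped with the product topology.
It is the simplex of $\IZ$-invariant probability measures on the one-point compactification of $G/\Gamma\times X_\Gamma$ (with an isolated point added if $G/\Gamma$ is finite).
Choose a section $s\colon G/\Gamma\to G$ with $s(\Gamma)=e$.
The formula
\[(g\nu)_{gc}:=\big(s(gc)^{-1}gs(c)\big)\nu_c\]
defines an action of $G$ on $\Delta$.
The families with mass $1$ at the trivial coset form a $\Gamma$-invariant closed face, which is $\Gamma$-equivariantly isomorphic to $\Delta_\Gamma$.
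Now Theorem \ref{Thm:no} applies.

(2): Let $E$ be a countable dense $G$-invariant $\IQ$-subspace, containing $1$, of the space of continuous affine real functions on $\Delta$.
With the strict order, $E$ is a simple dimension group with state space $\Delta$ \cite{EHS}.
The associated unital AF-algebra $A$ is simple and $\cQ$-stable, and $\rT(A)=\Delta$.
A lift of $G\acts E$ would induce $G\acts\Delta$, which is impossible by (1).
\end{proof}

\begin{Exm}
The Poulsen simplex carries non-liftable actions as well as the liftable ones of Example \ref{Exm:Z}.
Let $\Delta$ be the simplex of probability measures on $X_\Gamma^\IZ$ which are invariant under the shift and under the diagonal action of $\IZ\subset\widetilde\Gamma$.
The group $\Gamma$ acts on $\Delta$ diagonally.
Given $\nu\in\Delta$, concatenate independent copies of its marginal on $N$ consecutive coordinates, and average over $N$ shifts.
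The resulting measures lie in $\Delta$, are ergodic for the shift, and tend to $\nu$ as $N\to\infty$.
So $\Delta$ is the Poulsen simplex \cite{LOS}.
The measures supported on constant sequences form an invariant face isomorphic to $\Delta_\Gamma$.
By Theorem \ref{Thm:no}, the action $\Gamma\acts\Delta$ is not induced by an action on a unital \Cs-algebra.
\end{Exm}

The AF-algebra in Theorem \ref{Thm:Bauer} depends on the action.
After tensoring with $\cW$, the algebra can be prescribed in advance.

\begin{Cor}
Let $A$ be a unital classifiable \Cs-algebra whose trace space is a Bauer simplex.
Then every action of a countable group on $\rT(A\otimes\cW)=\rT(A)$ lifts to an action on $A\otimes\cW$.
\end{Cor}
\begin{proof}
Write $\rT(A)=\Prob(X)$, and let $D$ be given by Theorem \ref{Thm:Bauer} for the action on $X$.
Both $A\otimes\cW$ and $D\otimes\cW$ are separable, simple, and KK-contractible.
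They have finite nuclear dimension by \cite{CE}.
For both algebras, the tracial weights are the finite measures on $X$, and the norm of a weight is its total mass.
By \cite{EGLN}, Theorem 7.5, such an identification of tracial cones and norm functions is induced by an isomorphism.
We transport the action on $D\otimes\cW$ by this isomorphism.
\end{proof}

We close with a characterization of amenability which needs no exactness assumption.

\begin{Cor}
A countable group is amenable if and only if each of its actions on a unital simple AF-algebra has an invariant tracial state.
\end{Cor}
\begin{proof}
An amenable group fixes a point of the non-empty compact convex set $\rT(A)$.
A non-amenable countable group acts on some compact metrizable space with no invariant probability measure, and we apply Theorem \ref{Thm:Bauer} to this action.
\end{proof}

\end{document}
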